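\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Nonnegatively Curved Vector Bundles and Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ranks $k$ and the tori $T$ for which there is a simply
connected compact homogeneous space $C$, and a nonnegatively curved rank
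$k$ vector bundle over $C\times T$, that is not pulled back from $C$ in
any finite cover. This happens exactly when $k\geq 5$, or when $k\geq 3$
and $\dim T\geq 2$, which closes a gap left by Belegradek and Kapovitch.
The proof rests on a converse to Cartan's theorem: every pure elliptic
space, multiplied by suitable odd spheres, has the rational homotopy type
of a compact homogeneous space. We also treat, for biquotients, the
problem of Belegradek and Kapovitch on derivations induced from the
minimal model.
\end{abstract}

\maketitle

\section{Introduction}

By the soul theorem of Cheeger and Gromoll \cite{CG}, a complete open
manifold of nonnegative sectional curvature is the total space of a
vector bundle over a closed submanifold, its soul. A finite cover of the
soul is diffeomorphic to a product $C\times T$, with $C$ simply connected
and $T$ a torus. Call a vector bundle \emph{nonnegatively curved} if its
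total space has a complete metric with $\sec\geq 0$. Following Belegradek
and Kapovitch \cite{BK}, we say that a bundle $\xi$ over $C\times T$
\emph{virtually comes from $C$} if, for some finite cover
$\pi\colon T\to T$, the bundle $(\id\times\pi)^*\xi$ is pulled back from
$C$. They showed that in many situations a nonnegatively curved bundle
must have this property, so that most bundles over $C\times T$ are not
nonnegatively curved. We are concerned with the exact range in which this
obstruction applies.

\begin{question}\label{que:main}
For which ranks $k$ and tori $T$ is it true that, for every simply
connected compact homogeneous space or biquotient $C$, every
nonnegatively curved rank $k$ bundle over $C\times T$ virtually comes
from $C$?
\end{question}

Throughout, $C$ is a closed, simply connected, smooth manifold, and $T$
is a torus of positive dimension. Cohomology and characteristic classes
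have rational coefficients.

We work with Sullivan models, for which we refer to \cite{FHT}. A
\emph{pure model} is a Sullivan algebra $A=(S\otimes\Lambda V,d)$ in
which $S$ is a polynomial algebra on finitely many generators of positive
even degree, $V$ is finite-dimensional and concentrated in odd degrees
$\geq 3$, and $dS=0$, $dV\subseteq S$. We do not require minimality;
cancelling the linear part of $d$ leaves a minimal model that is again
pure. Word length in $V$ gives a second grading $H(A)=\bigoplus_j H_j(A)$.
The subalgebra
$$R=H_0(A)=S/(dV)$$
is the image of $S$ in cohomology. A simply connected space is \emph{pure
elliptic} if it has a pure model with finite-dimensional cohomology.
Simply connected compact homogeneous spaces are pure elliptic, by a
theorem of Cartan \cite[Prop.15.16]{FHT}, and so are simply connected
biquotients (see \cite{Totaro}). A derivation $\theta$ of a Sullivan model
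is \emph{closed} if $d\theta=(-1)^{|\theta|}\theta d$. It then acts on
cohomology, and a derivation of the cohomology that arises in this way is
called \emph{induced}. Any Sullivan model is the tensor product of the
minimal model and a contractible one, so this notion does not depend on
the model. A derivation is \emph{negative} if its degree is negative.

Here is what is known about Question~\ref{que:main}. The case in which
$C$ is a point goes back to \"Ozaydin and Walschap \cite{OW}, and the first
obstructions for general $C$ are in \cite{BK0}. A nonnegatively curved
bundle of rank $k$ over $C\times T$ virtually comes from $C$ in each of
the following cases:
\begin{itemize}
\item[(a)] $k=2$ \cite[Th.1.1]{BK};
\item[(b)] $k\leq 4$, and $C=G/\!/H$ is a biquotient with $H$ semisimple
\cite[Th.1.2]{BK};
\item[(c)] $H^*(C)$ has no nonzero negative derivation
(\cite[Th.1.3]{BK}, and independently \cite{Pan}).
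\end{itemize}
In the other direction, \cite[Th.1.4]{BK} gives a nonnegatively curved
bundle of rank six that does not virtually come from $C$, with
$C=SU(6)/(SU(3)\times SU(3))$ and $\dim T\geq 2$. Its construction depends
on special features of the model of that space. These theorems do not
decide rank five, nor whether semisimplicity is needed in (b), nor whether
there is an example of any rank when $T$ is a circle.

The paper is arranged as follows. In Section~2,
Theorem~\ref{thm:realization} shows that a homogeneous space can be built
with a prescribed pure model, up to a factor of odd spheres, and with
vanishing Pontryagin classes. This gives a stable converse to Cartan's
theorem (Corollary~\ref{cor:Cartan}). We combine it with the passage from
derivations to diffeomorphisms introduced in \cite{BK}, and obtain a
complete answer to Question~\ref{que:main} in Theorem~\ref{thm:main}: the
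statement holds exactly when $k\leq 2$, or when $k\leq 4$ and $T$ is a
circle. If $H$ is required to be semisimple, it holds exactly when
$k\leq 4$ (Corollary~\ref{cor:semisimple}). Section~3 begins with an
explicit rank three example in which $C$ has dimension $11$. It then takes
up the problem in \cite[Sec.13.1]{BK}, which is to identify the induced
derivations, and to find a nonnegatively curved manifold that has nonzero
negative derivations but no nonzero induced ones. For biquotients we
describe the induced derivations and show that there is no such example
(Theorem~\ref{thm:induced}), although derivations that are not induced do
occur (Example~\ref{ex:quadrics}). We do not decide that problem for
arbitrary nonnegatively curved manifolds.

\section{Pure Models, Homogeneous Spaces and Vector Bundles}

We first construct the homogeneous spaces, then the bundles over them, and
finally show that the remaining ranks cannot occur.

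\subsection{Homogeneous spaces with prescribed model}

Let $K$ be a compact connected Lie group, let $\Rep(K)$ be its complex
representation ring, and let $P=H^*(BK)$. We write $\Ad_K$ for the
complexified adjoint representation. For each $e$, the Chern character
\begin{equation}\label{eq:ch}
\ch\colon \Rep(K)\otimes\Q\longrightarrow P/P^{>e}
\end{equation}
is surjective. For a torus, this is seen by taking truncated logarithms
of characters. The general case follows by taking invariants of the Weyl
group.

If $U$ is a Hermitian vector space of dimension $u\geq 1$ and $N\geq 1$,
let $\St(U,N)$ be the Stiefel manifold of linear isometric embeddings
$U\to\CC^{N+u}$. It is simply connected. Applied fibrewise to a Hermitian
bundle $U$ over a simply connected space $B$, this construction gives a
\emph{Stiefel bundle} over $B$. The universal one is the map from the
Grassmannian of $u$-planes in $\CC^{N+u}$ to $BU(u)$. Hence a model of the
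total space is obtained from a model of $B$ by adjoining generators
$w_{N+1},\dots,w_{N+u}$, with $|w_j|=2j-1$ and
\begin{equation}\label{eq:Stiefel}
dw_j=\text{the component of degree $2j$ of }(1+c_1+\dots+c_u)^{-1}.
\end{equation}
Here the $c_i$ are any cocycles that represent the Chern classes of $U$.

The next result imposes arbitrary relations by means of Stiefel bundles.
The reason for using them is that the unitary group of $\CC^{N+u}$ acts
transitively on the fibres, so that homogeneity is preserved.

\begin{theorem}\label{thm:realization}
Let $K$ be a compact connected Lie group and $P=H^*(BK)$. Let
$a_1,\dots,a_m\in P$ be homogeneous elements of degrees $2n_i\geq 4$ that
generate an ideal $I$ of finite codimension. Then there is a simply
connected compact homogeneous space $C=G/H$, and a homomorphism $H\to K$,
with the following properties.
\begin{enumerate}
\item $C$ has a Sullivan model
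$$\big(P\otimes\Lambda(v_1,\dots,v_m),d\big)\otimes(\Lambda Z,0),
\qquad dP=0,\quad dv_i=a_i,$$
where $Z$ is finite-dimensional and concentrated in odd degrees $\geq 3$.
The inclusion of $P$ induces the characteristic homomorphism of the
principal bundle $G\times_HK\to C$.
\item The Pontryagin classes $p_i(TC)$, $i>0$, vanish.
\item If $K$ is semisimple, then $H$ is semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a reduction that is needed only for (2). We may assume that
\begin{equation}\label{eq:even}
\ch(\Ad_K)-\dim K\equiv 2\ch(X_0)\pmod I
\end{equation}
for some self-conjugate $X_0\in\Rep(K)$ of rank zero. Indeed, let
$\kappa\colon K\to\overline K$ be the quotient by the centre. Then
$H^*(B\overline K)$ is a polynomial algebra on generators $y_l$ of degree
$\geq 4$. Replace $K$ by $K\times\overline K$, and add the elements
$1\otimes y_l-\kappa^*y_l\otimes 1$ to the list of the $a_i$. This changes
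the model in (1) only by a contractible tensor factor, and it preserves
semisimplicity. Modulo the new ideal, the adjoint representations of the
two factors have the same Chern character in positive degrees, so
(\ref{eq:even}) holds.

Choose $e\geq 1$ such that $P^{>e}\subseteq I$ and $e\geq 2n_i$ for all
$i$. Fix a faithful representation $\rho\colon K\to U(n)$ and an integer
$M\geq e$, and set
$$G_1=U(n+M),\qquad K_1=K\times U(M),\qquad B=G_1/K_1.$$
Up to homotopy, $B$ is the Stiefel bundle of $\rho$ over $BK$. Thus $B$ is
simply connected, and it has a model obtained from $P$ by adjoining odd
generators with differentials in $P^{>e}$.

Suppose given a pair $(W,N)$, where $W\in\Rep(K)$ has rank zero and
$N\geq1$. Write $W=W^+-W^-$, and regard $W^{\pm}$ as representations of
$K_1$. Every representation of a closed subgroup of a compact group is a
summand of a restricted representation. So there is a representation $W'$
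of $K_1$ such that $W^+\oplus W'$ extends to $G_1$, and therefore defines a
trivial bundle over $B$. Let $U$ be the sum of $W^-$, $W'$, and a trivial
representation large enough that $u=\dim U\geq e$. In the $K$-theory of
$B$ we have $U=u-W$. We attach to the pair $(W,N)$ the Stiefel bundle
$G_1\times_{K_1}\St(U,N)$ over $B$. In (\ref{eq:Stiefel}) we may take
$c_i=c_i(-W)\in P$. Since $u\geq e$, this gives
\begin{equation}\label{eq:transgression}
dw_j\in P,\qquad dw_j\equiv c_j(W)\pmod{P^{>e}},\qquad N<j\leq N+u.
\end{equation}

Now we choose the pairs. Put $(W_0,N_0)=(n-\rho,M)$. For $1\leq i\leq m$,
put $N_i=n_i-1$, and use (\ref{eq:ch}) to choose $W_i$ with
$$\ch(W_i)\equiv\lambda_ia_i\pmod{P^{>e}},\qquad \lambda_i\neq 0.$$
By Newton's formulas, $c_{n_i}(W_i)=\pm(n_i-1)!\,\lambda_ia_i$, and
$c_j(W_i)\in I$ for every $j\geq 1$. The element
$$X=X_0+\sum_{i=0}^m\big((N_i+W_i)(N_i+W_i^*)-N_i^2\big)$$
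of $\Rep(K)$ is self-conjugate and has rank zero. The series $t+t^2$ has a
compositional inverse with integer coefficients. Hence there is an integer
polynomial $Y$ in $X$, without constant term, such that
\begin{equation}\label{eq:Y}
\ch(X+Y+Y^2)\equiv 0\pmod{P^{>e}}.
\end{equation}
In particular $Y$ is self-conjugate and has rank zero. Our list of pairs
consists of $(W_0,N_0)$ taken once, each $(W_i,N_i)$ with $i\geq 1$ taken
twice, and the two pairs $(Y,M+1)$ and $(-Y,M)$.

Let $C$ be the fibre product over $B$ of the corresponding Stiefel
bundles. With products taken over the list,
$$C=G_1\times_{K_1}\prod\St(U,N).$$
It is simply connected. The group $G=G_1\times\prod U(N+u)$ acts
transitively on $C$, with isotropy group
$$H\cong K\times U(M)\times\prod U(N).$$
We take $H\to K$ to be the projection.

By (\ref{eq:transgression}), $C$ has a model obtained from $P$ by adjoining
odd generators of degree $\geq 3$, all of whose differentials lie in $I$.
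For the pairs with $N\geq M$ this is so for degree reasons. After
rescaling, the generators include $v_1,\dots,v_m$ with $dv_i=a_i$. If $w$
is any of the others, write $dw=\sum s_ia_i$ with $s_i\in P$, and replace
$w$ by the cocycle $w-\sum s_iv_i$. (This way of splitting off odd
generators is also used in \cite[proof of Th.2.3]{JL}.) These cocycles
span $Z$, and (1) follows.

For (2), recall that the sum of $TC\otimes\CC$ and the bundle associated
with $\Ad_H$ is trivial. The standard representation of the factor $U(N)$
of $H$ belonging to $(W,N)$ defines a bundle $F$ over $C$ for which
$F\oplus U$ is trivial. Thus $F=N+W$ in $K$-theory, and this factor
contributes $F\otimes F^*=(N+W)(N+W^*)$ to $\Ad_H$. Likewise, the factor
$U(M)$ of $K_1$ contributes $(N_0+W_0)(N_0+W_0^*)$. So each of the terms
$(N_i+W_i)(N_i+W_i^*)$, $0\leq i\leq m$, occurs twice. The last two pairs
contribute
$$(M+1+Y)^2+(M-Y)^2=\text{constant}+2Y+2Y^2.$$
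Since $I$ maps to zero in $H^*(C)$, we see from (\ref{eq:even}) that the
positive-degree part of $\ch(TC\otimes\CC)$ is $-2\ch(X+Y+Y^2)$. This is
zero by (\ref{eq:Y}), which proves (2).

Finally, suppose that $K$ is semisimple. Since $C$ is simply connected,
the commutator subgroup $G'$ of $G$ acts transitively on it. This subgroup
is a product of special unitary groups, so it is $2$-connected. Therefore
$H'=H\cap G'$ is connected and $\pi_1(H')\cong\pi_2(C)$. By (1) we have
$H^2(C)=0$, so $\pi_1(H')$ is finite and $H'$ is semisimple. We replace
$(G,H)$ by $(G',H')$.
\end{proof}

\begin{corollary}\label{cor:Cartan}
A simply connected space $X$ of finite type is pure elliptic if and only
if the product of $X$ with some finite product of odd spheres of dimension
$\geq 3$ has the rational homotopy type of a simply connected compact
homogeneous space.
\end{corollary}

\begin{proof}
Suppose that $X$ has a pure model $S\otimes\Lambda V$ with
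finite-dimensional cohomology. Let $K$ have one factor for each generator
$x$ of $S$, namely $S^1$ if $|x|=2$ and $SU(|x|/2)$ otherwise. Identify
$x$ with the top Chern class of that factor. Let the $a_i$ be the remaining
polynomial generators of $H^*(BK)$, together with the differentials of a
basis of $V$. They generate an ideal of finite codimension, since
$S/(dV)$ is finite-dimensional. The model in
Theorem~\ref{thm:realization} is then $S\otimes\Lambda V\otimes\Lambda Z$,
up to a contractible factor.

Conversely, let $A_X$ be the minimal model of $X$, and suppose that
$A_X\otimes(\Lambda Z,0)$ is isomorphic to a pure minimal model
$S\otimes\Lambda V$ with finite-dimensional cohomology, where $Z$ is odd.
Let $V'\subseteq V$ be a complement to the linear parts of the elements of
$Z$. The composite $S\otimes\Lambda V'\to A_X\otimes\Lambda Z\to A_X$ is an
isomorphism on indecomposables, and so it is an isomorphism.
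\end{proof}

\subsection{From derivations to bundles}

The following simple lemma reduces the search for induced derivations to
the subalgebra $R$.

\begin{lemma}\label{lem:lift}
Let $A=(S\otimes\Lambda V,d)$ be a pure model and $R=H_0(A)$. Every
derivation $D\colon R\to H(A)$ is the restriction of an induced derivation
of $H(A)$.
\end{lemma}

\begin{proof}
For each generator $x$ of $S$, choose a cocycle $\theta(x)$ that represents
$D[x]$, and extend $\theta$ to a derivation $S\to A$. For $v$ in a basis of
$V$, the cocycle $\theta(dv)$ represents $D[dv]=0$. So we can choose
$\theta(v)$ with $d\theta(v)=(-1)^{|D|}\theta(dv)$. The resulting
derivation of $A$ is closed.
\end{proof}

The next proposition is the method by which Belegradek and Kapovitch
obtain \cite[Th.1.4]{BK}. We include a proof in the form that we need.

\begin{proposition}\label{prop:diffeo}
Suppose that $\dim C\geq5$ and that $p_i(TC)=0$ for all $i>0$. Let $D$ be
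an induced derivation of $H^*(C)$ of degree $-j<0$, and let $\tau$ generate
$H^j(T^j)$. Then there is a diffeomorphism $f$ of $C\times T^j$, and a
rational number $\lambda\neq0$, such that
$$f^*(b)=b+\lambda\,\tau\,D(b)\qquad\text{for all }b\in H^*(C).$$
\end{proposition}

\begin{proof}
Let $\theta$ be a closed derivation of a model $A$ that induces $D$, and
let $\sigma$ generate $H^j(S^j)$. The formula $b\mapsto b+\sigma\theta(b)$
defines a map of differential graded algebras $A\to H^*(S^j)\otimes A$.
It represents a map $S^j\times C\to C_{\Q}$ that restricts to the
rationalization on $C$ (cf.\ \cite{Sullivan}). Since $C$ is a finite
complex, $\Map(C,C)\to\Map(C,C_{\Q})$ is a rationalization on the component
of the identity \cite[Ch.II]{HMR}. An element $\alpha$ of
$\pi_j(\Map(C,C),\id)$ acts on cohomology by
$b\mapsto b+\sigma D_\alpha(b)$, and $D_\alpha$ is additive in $\alpha$.
Hence there is an $\alpha$ with $D_\alpha=\mu D$ for some $\mu\neq 0$.

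Represent $\alpha$ by a self-equivalence $h$ of $C\times D^j$ over the disc
$D^j$ that is the identity on the boundary. This defines a homomorphism
from $\pi_j(\Map(C,C),\id)$ to the smooth structure group of $C\times D^j$
relative to the boundary, the group law being given by stacking discs. With
$n=\dim C$, consider the surgery exact sequence \cite[Ch.10]{Wall}
$$L_{n+j+1}(\mathbb Z)\longrightarrow\mathcal S_\partial(C\times D^j)
\longrightarrow[\Sigma^jC_+,G/O].$$
The first map has finite image. Indeed, it is given by connected sum with
homotopy spheres, which form a finite group \cite{KM}. The composite
$$[\Sigma^jC_+,G/O]\longrightarrow\widetilde{KO}(\Sigma^jC_+)
\longrightarrow KO(C\times S^j)$$
has finite kernel, because the stable stems are finite in positive degrees
and the second map is split injective. Let $\hat h$ be the extension of $h$
to $C\times S^j$ by the identity. Up to sign, the composite sends the normal
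invariant of $h$ to the difference between the tangent bundle of
$C\times S^j$ and its pullback by a homotopy inverse of $\hat h$. Both
bundles have trivial Pontryagin classes, so the difference is torsion. It
follows that $h$ has finite order in $\mathcal S_\partial(C\times D^j)$.

After replacing $\alpha$ by a positive multiple, we may therefore assume
that $h$ is homotopic, relative to the boundary, to a diffeomorphism that
is the identity near the boundary. Embed $D^j$ in $T^j$, and extend this
diffeomorphism by the identity to obtain $f$. The $C$-component of $f$ is
homotopic to the map given by $\alpha$, composed with the collapse
$T^j\to S^j$. The collapse has degree $\pm1$, and the formula follows.
\end{proof}

We can now move any Pontryagin class into almost any K\"unneth summand.

\begin{theorem}\label{thm:bundles}
Let $i\geq1$, and let $q<4i$ be an integer with $q=2$ or $q\geq4$. Put
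$j=4i-q$. There is a simply connected compact homogeneous space $C=G/H$,
and a bundle $\xi$ of rank $2i+1$ over $C\times T^j$, such that
\begin{enumerate}
\item the total space of $\xi$ has a complete metric with $\sec\geq0$ for
which the zero section is a soul, and
\item $p_i(\xi)$ has a nonzero component in $H^q(C)\otimes H^j(T^j)$.
\end{enumerate}
In particular, $\xi$ does not virtually come from $C$. If $q\neq2,5$, then
$H$ may be taken to be semisimple.
\end{theorem}

\begin{proof}
Put $q'=q$ if $q$ is even, and $q'=q-3$ if $q$ is odd. Let $L=S^1$ if
$q'=2$, and $L=SU(q'/2)$ otherwise. Take $K=SO(2i+1)\times L$. Then
$P=H^*(BK)$ is the polynomial algebra on $p_1,\dots,p_i$ and the Chern
classes of $L$. Let $x$ be the top Chern class of $L$, so that $|x|=q'$.

Apply Theorem~\ref{thm:realization}, with the $a$'s running through all
products of two polynomial generators, to obtain $C_0=G_0/H$. For its
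model, $R=P/(P^+\cdot P^+)$. All products in $R^+$ vanish, so there is a
derivation $D_0$ of $R$ that sends $p_i$ to $x\neq 0$ and the other
generators to zero. By Lemma~\ref{lem:lift}, it extends to an induced
derivation of $H^*(C_0)$, which we also call $D_0$.

If $q$ is even, put $C=C_0$ and $D=D_0$. If $q$ is odd, put
$C=C_0\times S^3=(G_0\times SU(2))/H$ and $D=zD_0$, where $z$ generates
$H^3(S^3)$ and $D_0(z)=0$. In both cases, $C=G/H$ has dimension at least
five and trivial Pontryagin classes, and $D$ is an induced derivation of
degree $-j$ with $D(p_i)\neq0$.

Let $\eta=G\times_H\R^{2i+1}$, where $H$ acts through
$H\to K\to SO(2i+1)$. Then $p_i(\eta)=p_i$. The product of a bi-invariant
metric on $G$ and the Euclidean metric descends to a complete metric on the
total space of $\eta$. It has $\sec\geq 0$ by O'Neill's formula, and the
zero section is a soul. Take $f$ from Proposition~\ref{prop:diffeo}, and let
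$\xi=f^*(\eta\times T^j)$. The bundle map that covers $f$ is a
diffeomorphism of total spaces and preserves zero sections. Pulling back
the product metric gives (1). Also
$$p_i(\xi)=f^*(p_i)=p_i+\lambda\,\tau\,D(p_i),$$
which gives (2). A finite cover of $T^j$ is injective on cohomology, so the
second term survives in every such cover. Hence $\xi$ does not virtually
come from $C$. Finally, $K$ is semisimple unless $q'=2$.
\end{proof}

\subsection{Low ranks over a circle}

The value $q=3$ is missing from Theorem~\ref{thm:bundles}. The next result
shows that for $i=1$ it has to be.

\begin{proposition}\label{prop:circle}
If $C$ is pure elliptic, then every nonnegatively curved bundle of rank $3$
or $4$ over $C\times S^1$ virtually comes from $C$.
\end{proposition}

\begin{proof}
For these two ranks, \cite[Prop.3.3, Prop.3.4]{BK} state that the conclusion
holds provided every self-homotopy equivalence $h$ of $C\times S^1$ maps
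$H^4(C)\otimes1$ into itself. Let $t$ generate $H^1(S^1)$. For
$b\in H^*(C)$, write $h^*(b)=\phi(b)+t\,\delta(b)$. Then $\phi$ is an
automorphism of $H^*(C)$, and $D=\delta\phi^{-1}$ is a derivation of degree
$-1$. So it suffices to show that any derivation $D$ of degree $-1$
vanishes on $H^4(C)$.

Suppose that $a\in H^4(C)$ and $Da\neq0$. In a pure model
$S\otimes\Lambda V$, the class $Da$ is represented by a nonzero element
$v\in V^3$. Let $\partial$ be the derivation of degree $-3$ that sends $v$
to $1$, and that vanishes on $S$ and on a graded complement of $v$ in $V$.
It is closed, because $dV\subseteq S$. On cohomology,
$E=\partial D+D\partial$ is a derivation of degree $-4$. Since
$\partial a\in H^1(C)=0$, we have $E(a)=1$. Now argue as in
\cite[Lem.5.1]{BK}. If $r$ is least with $a^r=0$, then
$0=E(a^r)=ra^{r-1}$, a contradiction.
\end{proof}

\subsection{The exact range}

Putting these results together, we answer Question~\ref{que:main}.

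\begin{theorem}\label{thm:main}
For an integer $k\geq1$ and a torus $T$, the following are equivalent.
\begin{enumerate}
\item For some simply connected compact homogeneous space $C$, there is a
nonnegatively curved rank $k$ bundle over $C\times T$, with the zero
section as a soul, that does not virtually come from $C$.
\item For some pure elliptic manifold $C$, there is a nonnegatively curved
rank $k$ bundle over $C\times T$ that does not virtually come from $C$.
\item Either $k\geq5$, or $k\geq3$ and $\dim T\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). A real line bundle over $C\times T$ becomes trivial
after a finite cover of $T$. Rank two is excluded from (2) by
\cite[Th.1.1]{BK}, quoted as (a) in the Introduction. Ranks three and four
over $C\times S^1$ are excluded by Proposition~\ref{prop:circle}. So (2)
implies (3).

Theorem~\ref{thm:bundles} with $(i,q)=(1,2)$ gives (1) for $k=3$ and
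$T=T^2$. With $(i,q)=(2,7)$ it gives (1) for $k=5$ and $T=S^1$. Adding a
trivial bundle, or multiplying the base by a flat torus, preserves both the
metric conditions and the nonzero K\"unneth component of $p_i$. So (3)
implies (1).
\end{proof}

\begin{corollary}\label{cor:semisimple}
Let $T$ be any torus. There is a simply connected biquotient $C=G/\!/H$
with $H$ semisimple, and a nonnegatively curved rank $k$ bundle over
$C\times T$ that does not virtually come from $C$, if and only if $k\geq5$.
In that case $C$ may be taken to be homogeneous.
\end{corollary}

\begin{proof}
Necessity is \cite[Th.1.2]{BK}, quoted as (b) in the Introduction. For
sufficiency, use $(i,q)=(2,7)$ as above, and the last assertion of
Theorem~\ref{thm:bundles}.
\end{proof}

\section{Examples, Remarks and Questions}

\subsection{A small example}

The spaces of Theorem~\ref{thm:realization} have large dimension. If we ask
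only for a biquotient, there is a very simple example of rank three.

\begin{example}\label{ex:tangent}
Let $C$ be the unit tangent bundle of $S^2\times S^4$. It is the
$11$-dimensional biquotient
$$C=\big(SO(3)\times SO(5)\times S^5\big)/\big(SO(2)\times SO(4)\big),$$
and it is stably parallelizable. The Euler class of $S^2\times S^4$ is
nonzero, so the minimal model of $C$ is
$\Q[x,y]\otimes\Lambda(v_3,v_5,v_7)$, with $|x|=2$, $|y|=4$ and
$$dv_3=x^2,\qquad dv_5=xy,\qquad dv_7=y^2.$$
A closed derivation of degree $-2$ is given by
$$\theta(y)=x,\qquad\theta(v_5)=v_3,\qquad\theta(v_7)=2v_5,\qquad
\theta(x)=\theta(v_3)=0.$$
Let $\eta$ be the pullback to $C$ of the bundle of self-dual $2$-forms on
$S^4$. It is associated with a representation $SO(4)\to SO(3)$, so it is
nonnegatively curved with the zero section as a soul. Its first Pontryagin
class is a nonzero multiple of $y$. With $f$ as in
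Proposition~\ref{prop:diffeo}, the rank three bundle $f^*(\eta\times T^2)$
is nonnegatively curved and does not virtually come from $C$.
\end{example}

We also note that the odd spheres in Corollary~\ref{cor:Cartan} cannot be
left out. The manifold $\CC P^2\,\#\,\CC P^2$ is pure elliptic, whereas the
only simply connected compact homogeneous $4$-manifolds are $S^4$,
$\CC P^2$ and $S^2\times S^2$.

\subsection{Induced derivations}

In \cite[Sec.13.1]{BK}, Belegradek and Kapovitch ask which derivations of
$H^*(C)$ are induced. An example of Yamaguchi \cite[Ex.9.7]{BK} is an
elliptic manifold whose cohomology has nonzero negative derivations, none
of them induced, and they ask for such an example with $\sec\geq0$.

For a pure model $A=S\otimes\Lambda(v_1,\dots,v_m)$, let $\partial_i$ be the
derivation with $\partial_i(S)=0$ and $\partial_i(v_j)=\delta_{ij}$. It is
closed and negative, and we use the same symbol for its action on $H(A)$.

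\begin{theorem}\label{thm:induced}
Let $A$ be a pure model with finite-dimensional cohomology, for instance
the minimal model of a simply connected biquotient.
\begin{enumerate}
\item Restriction maps the induced derivations of $H(A)$ onto the
derivations $R\to H(A)$. Its kernel consists of the sums
$\sum b_i\partial_i$ with $b_i\in H(A)$.
\item If $H(A)$ has a nonzero negative derivation, then it has a nonzero
negative derivation that is induced.
\end{enumerate}
\end{theorem}

\begin{proof}
Surjectivity in (1) is Lemma~\ref{lem:lift}, and the sums
$\sum b_i\partial_i$ are clearly induced and vanish on $R$. Conversely, let
$\theta$ be a closed derivation that acts trivially on $R$. For each
generator $x$ of $S$, write $\theta(x)=d\beta(x)$, and extend $\beta$ to a
derivation with $\beta(V)=0$. Subtracting $[d,\beta]$ from $\theta$ does not
change its action on cohomology, so we may assume that $\theta(S)=0$. Then
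each $\theta(v_i)$ is a cocycle, and $\theta=\sum\theta(v_i)\partial_i$.

For (2), let $r$ be the number of generators of $S$, put $f_i=dv_i$, and let
$I=(f_1,\dots,f_m)$. Since $R=S/I$ is finite-dimensional, $m\geq r$. If
$m=r$, the $f_i$ form a regular sequence and $H(A)=R$. Every derivation is
then induced, by (1).

Suppose that $m>r$. We claim that some $\partial_i$ is nonzero on $H_1(A)$.
If not, then in every relation $\sum s_if_i=0$ all the coefficients $s_i$
lie in $I$. It follows that $I/I^2$ is a free $R$-module with basis
$f_1,\dots,f_m$. The theorem of Ferrand and Vasconcelos \cite{Ferrand,Vas}
states that a proper ideal $J$ of finite projective dimension in a
noetherian local ring, with $J/J^2$ free over the quotient, is generated by
a regular sequence. Apply it to $S$ localized at $S^+$. The regular
sequence has length $m$, so $m\leq r$, a contradiction.
\end{proof}

So no biquotient has the property of Yamaguchi's example. Nevertheless,
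even a homogeneous space may have negative derivations that are not induced.

\begin{example}\label{ex:quadrics}
Let $S$ have five generators of degree $2$, and let
$A=S\otimes\Lambda(v_1,\dots,v_7)$, where the $dv_i$ are generic quadratic
forms. By a theorem of Hochster and Laksov \cite{HL}, the products of generic
forms of equal degree with the variables span a space of the largest
possible dimension. Here there are $35$ such products, and the space of
cubic forms has dimension $35$, so the products form a basis. Hence $H_0(A)$
lies in degrees $0$, $2$ and $4$, with $\dim H^4(A)=8$, and
$H^3(A)=H^5(A)=0$.

By \cite{Halperin}, $H(A)$ satisfies Poincar\'e duality in dimension
$7\cdot3-5=16$, and $H_j(A)=0$ for $j>2$. Duality pairs $H_j(A)$ with
$H_{2-j}(A)$. Thus $H_1(A)$ lies in degrees $7$ and $9$, and $H_2(A)$ lies in
degrees $12$, $14$ and $16$. Choose independent classes $s,s'\in H^4(A)$,
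and write $\langle\ ,\ \rangle$ for the duality pairing. Define
$$D(b)=\langle b,s\rangle s'-\langle b,s'\rangle s
\qquad\text{for }b\in H^{12}(A),$$
and let $D$ be zero in all other degrees.

This is a derivation of degree $-8$. Indeed, let $b$ and $b'$ have positive
degree. The list of degrees shows that $H^{12}(A)$ contains no nonzero
products, so $D(bb')=0$. It also shows that $D(b)b'$ and $bD(b')$ both vanish
unless $|b|=|b'|=12$. In that case their sum is zero, by the skew-symmetry
of the formula.

By Corollary~\ref{cor:Cartan}, some homogeneous space has model
$A\otimes(\Lambda Z,0)$. The derivation $D\otimes1$ of its cohomology maps
$H_2$ nontrivially into $H_0$. A derivation of a pure model lowers word
length in the odd generators by at most one, so $D\otimes1$ is not induced.
\end{example}

\subsection{Beyond pure models}

If some bundle over $C\times T$ is nonnegatively curved, then $C$ is homotopy
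equivalent to a closed manifold with $\sec\geq0$ \cite[Th.3.1]{BK}. Totaro
has asked whether every closed simply connected manifold with $\sec\geq0$ is
pure elliptic \cite[Question 1]{Totaro}. If so, then the words ``pure
elliptic'' can be dropped from Theorem~\ref{thm:main}(2), and
Theorem~\ref{thm:induced} rules out the example sought in
\cite[Sec.13.1]{BK} altogether. Without that assumption, the existence of
such an example remains open, as does the following case.

\begin{question}
For an arbitrary closed simply connected manifold $C$, does every
nonnegatively curved bundle of rank $3$ or $4$ over $C\times S^1$ virtually
come from $C$?
\end{question}

\end{document}
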